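% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\define\al{\alpha}
\define\ph{\varphi}
\define\om{\omega}
\define\Om{\Omega}
\define\Si{\Sigma}
\define\La{\Lambda}
\define\kk{\frak k}
\define\hor{\text{hor}}

\topmatter
\title An elementary proof of Michor's theorem on basic differential forms
\endtitle
\abstract
Let a Lie group $G$ act properly and isometrically on $M$, with a section $\Si$. Michor proved that every differential form on $\Si$ which is invariant under the generalized Weyl group extends uniquely to a basic form on $M$. We give a short proof which uses no invariant theory and no hypothesis on the slice representations. For a representation, the obvious extension to the regular set stays bounded under all powers of $d+\delta$, so its Fourier transform decays rapidly.
\endabstract
\endtopmatter

\document

\heading Table of contents \endheading

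\noindent 1. Introduction\par
\noindent 2. Basic forms and sections\par
\noindent 3. Polar representations\par
\noindent 4. Proof of the main theorem\par

\head 1. Introduction \endhead

Suppose that an isometric action of $G$ on $M$ has a section $\Si$, with generalized Weyl group $W$. Palais and Terng \cite{12} proved that $M$ and $\Si$ then have the same invariant smooth functions. Michor \cite{9} obtained the corresponding statement for forms, $\Om^p_{\hor}(M)^G\cong\Om^p(\Si)^W$, provided that the Weyl groups of all slice representations are generated by reflections. In \cite{10} he removed this proviso. Alexandrino and Gorodski \cite{1} gave a version for foliations. Mendes \cite{8} extended arbitrary invariant tensors, using a Chevalley restriction theorem in several variables.

Michor's proof expresses an invariant form through generating invariant polynomials. It uses Chevalley's theorem on reflection groups \cite{2} with the formula for the sum of the degrees, Solomon's Jacobian argument \cite{15}, the restriction theorem for polynomials \cite{12}, \cite{16}, and Schwarz's theorem on smooth invariants \cite{14}. For the general case, \cite{10} adds Dadok's result \cite{4} that the Weyl group of a polar representation of a connected group is a reflection group.

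The proof below needs none of these. Nor does it assume the theorem for functions, which comes out as the case $p=0$. Apart from the standard facts on slices and sections listed in 2.2, it uses linear algebra, Sard's theorem and Fourier inversion. In a polar representation an invariant form $\om$ on the section has an obvious bounded extension $\tilde\om$ to the regular set. A short computation (lemma 3.5) shows that $(d+\delta)\tilde\om$ is again the extension of a smooth invariant form. This can be repeated indefinitely, and it forces $\tilde\om$ to be smooth.

For functions, this use of an elliptic operator is not new. It is the idea of Dadok's proof \cite{3} of the smooth Chevalley theorem for symmetric spaces, by the radial part of the Laplacian; see also \cite{5}, chapter II, \S5. Related arguments are due to Terng \cite{16} and to Lytchak and Radeschi \cite{7}. What is added here is that the method applies to forms of all degrees at once, with an operator of first order. Lemma 3.2 is known from \cite{4} and \cite{16}, and we include a direct proof. The passage from representations to manifolds follows \cite{9}, except that no partition of unity is needed.

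\head 2. Basic forms and sections \endhead

\subhead 2.1. Definitions \endsubhead
A Lie group $G$ acts properly and isometrically on a connected complete Riemannian manifold $M$. We write the action on the left; a right action becomes a left one by inversion in $G$. A form is {\it horizontal\/} if its contraction with any vector tangent to an orbit is zero, and {\it basic\/} if it is also $G$-invariant. The space of smooth basic $p$-forms is $\Om^p_{\hor}(M)^G$.

A {\it section\/} is a connected closed submanifold $\Si$ with $G.\Si=M$ and $T_x\Si\perp T_x(G.x)$ for all $x\in\Si$. Its {\it generalized Weyl group\/} $W$ is the group of isometries of $\Si$ induced by $N_G(\Si)=\{g\in G:g.\Si=\Si\}$.

\subhead 2.2. Standard facts \endsubhead
Let $\Si$ be a section and $x\in\Si$. The isotropy group $G_x$ is compact and acts orthogonally on $V_x=T_x(G.x)^\bot$. We use the following facts, as does \cite{9}. See \cite{13}, chapter 5, or \cite{11}, sections 29 and 30; for (3) see also \cite{6}.
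\roster
\item (Slice theorem.) If $B\subset V_x$ is a small open ball around $0$, then $\exp_x$ embeds $B$, the set $U_x=G.\exp_x(B)$ is open, and $q:G\times B\to U_x$, $q(g,v)=g.\exp_xv$, is a principal $G_x$-bundle for the action $(g,v).k=(gk,k^{-1}v)$.
\item The union of the principal orbits is dense in $M$. If $G.x$ is principal, then $T_x\Si=V_x$.
\item $\Si$ is totally geodesic, so $\Si=\exp_x(T_x\Si)$. Hence $g\in N_G(\Si)$ as soon as $g.x\in\Si$ and $g$ maps $T_x\Si$ onto $T_{g.x}\Si$.
\item $T_x\Si$ is a section for the representation of $G_x$ on $V_x$.
\endroster

\proclaim{2.3. Main Theorem} {\rm (Michor \cite{9}, \cite{10}.)}
Let $G$ act on $M$ as in 2.1, and let $i:\Si\to M$ be the inclusion of a section. Then for every $p$ the pullback
$$i^*:\Om^p_{\hor}(M)^G\to\Om^p(\Si)^W$$
is an isomorphism.
\endproclaim

This is theorem 2.4 of \cite{9} without its hypothesis on the slice representations. We treat representations in section 3 and deduce the theorem in section 4.

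\head 3. Polar representations \endhead

\subhead 3.1. Notation \endsubhead
In this section a compact Lie group $K$, with Lie algebra $\kk$, acts orthogonally on a Euclidean space $V$, and the linear subspace $\Si\subset V$ is a section. Thus $K\Si=V$, and $\kk x\subset\Si^\bot$ for all $x\in\Si$. The group $K$ need not be connected.

\proclaim{3.2. Lemma} There are an orthonormal basis $e_1,\dots,e_m$ of $\Si^\bot$, nonzero vectors $\al_1,\dots,\al_m\in\Si$, and $X_1,\dots,X_m\in\kk$ such that:
\roster
\item For each $x\in\Si$ we have $X_jx=\langle\al_j,x\rangle e_j$, and these $m$ vectors span $\kk x$.
\item The reflection of $\Si$ in the hyperplane $H_j=\Si\cap\al_j^\bot$ belongs to $W$.
\endroster
\endproclaim

\demo{Proof}
(1) By Sard's theorem the surjection $K\times\Si\to V$ has a regular point, so $\kk a=\Si^\bot$ for some $a\in\Si$. For $x,y\in\Si$ and $X,Y\in\kk$ we have $\langle[X,Y]x,y\rangle=0$, that is,
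$$\langle Xx,Yy\rangle=\langle Xy,Yx\rangle.\tag3$$
Taking $y=a$ we see that $Xa=0$ implies $Xx=0$. So $S_x(Xa):=Xx$ defines an endomorphism $S_x$ of $\Si^\bot$. It is linear in $x$, its image is $\kk x$, and $S_a$ is the identity. Now (3) reads $\langle S_xu,S_yv\rangle=\langle S_yu,S_xv\rangle$. The case $y=a$ shows that the $S_x$ are symmetric, and then the general case shows that they commute. Take a common orthonormal eigenbasis, $S_xe_j=\langle\al_j,x\rangle e_j$, and choose $X_j$ with $X_ja=e_j$. We have $\al_j\ne0$ because $\langle\al_j,a\rangle=1$.

(2) Let $L\subset K$ be the compact subgroup fixing $H_j$ pointwise. It preserves the orthogonal complement $E$ of $H_j+\sum_{x\in H_j}\kk x$ in $V$. By (1), $E$ is spanned by $\al_j$ and those $e_l$ for which $H_l=H_j$. For these $l$ the element $X_l$ lies in the Lie algebra of $L$, and $X_l\al_j$ is a nonzero multiple of $e_l$. Hence the compact orbit $L\al_j$ is open in the sphere of radius $|\al_j|$ in $E$. This sphere is connected, since $E$ contains $\al_j$ and $e_j$. So some element of $L$ sends $\al_j$ to $-\al_j$, and it induces the required reflection.
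\qed\enddemo

\subhead 3.3. The regular set \endsubhead
Put
$$\Si_0=\Si\setminus\bigcup_jH_j=\{x\in\Si:\kk x=\Si^\bot\},\qquad V_0=K\Si_0.$$
The map $K\times\Si_0\to V$ is a submersion, so $V_0$ is open. Moreover:
\roster
\item For each $b\in V\setminus\{0\}$, almost every line parallel to $b$ lies in $V_0$. In particular $V_0$ has full measure and is dense.
\endroster
Indeed, $V\setminus V_0$ is covered by the images of the maps $K\times H_j\to V$. At $(k,x)$ the differential of such a map has image $k(H_j+\kk x)$, which is orthogonal to both $k\al_j$ and $ke_j$. So its rank is at most $\dim V-2$. By Sard's theorem the orthogonal projection of $KH_j$ to the hyperplane $b^\bot$ is a null set there.

\subhead 3.4. Extension to the regular set \endsubhead
Using the inner product we regard forms on $V$ as maps $V\to\La V$, and forms on $\Si$ as maps $\Si\to\La\Si\subset\La V$. Invariant forms then become equivariant maps. Let $\Cal A$ be the space of smooth $W$-equivariant maps $\Si\to\La\Si$ with compact support. For $\om\in\Cal A$ define
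$$\tilde\om:V_0\to\La V,\qquad\tilde\om(kx)=k\,\om(x)\quad(k\in K,\ x\in\Si_0).$$
This is well defined: if $x$ and $kx$ both lie in $\Si_0$, then $k$ maps $\kk x=\Si^\bot$ onto $\kk(kx)=\Si^\bot$, so $k\in N_K(\Si)$ and $\om(kx)=k\,\om(x)$. The map $\tilde\om$ is $K$-equivariant and bounded, and it vanishes outside a ball. It is smooth on $V_0$ because $K\times\Si_0\to V_0$ is a surjective submersion.

For $b\in V$ let $\iota_b$ be contraction with $b$, and let $c(b)=b\wedge{}-\iota_b$, an endomorphism of $\La V$ with $c(b)^2=-|b|^2$. Put
$$D=\sum_b c(b)\,\partial_b,$$
where $b$ runs through any orthonormal basis of $V$. This is the operator $d+\delta$. It does not depend on the basis, so it commutes with $K$. Let $D_\Si$ be the same operator for $\Si$.

\proclaim{3.5. Lemma} Let $\om\in\Cal A$. Then the first derivatives of $\tilde\om$ are bounded on $V_0$, and $D\tilde\om=\tilde\eta$ for some $\eta\in\Cal A$.
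\endproclaim

\demo{Proof}
Let $x\in H_j$ and write $\om(x)=P+\al_j\wedge Q$ with $P,Q\in\La H_j$. The reflection of 3.2(2) fixes $x$, hence $\om(x)$, so $Q=0$. Thus $\iota_{\al_j}\om$ vanishes on $H_j$. By Taylor's formula with integral remainder,
$$\iota_{\al_j}\om(x)=\langle\al_j,x\rangle\,\om_j(x)\qquad(x\in\Si)$$
for a smooth map $\om_j:\Si\to\La\Si$, which again has compact support.

Now let $x\in\Si_0$. The derivations $X_j$ and $e_j\wedge\iota_{\al_j}$ of $\La V$ agree on $\Si$ by 3.2(1), hence on $\La\Si$. Differentiating $\tilde\om(\exp(tX_j)x)=\exp(tX_j)\,\om(x)$ at $t=0$ therefore gives $\langle\al_j,x\rangle\,\partial_{e_j}\tilde\om(x)=e_j\wedge\iota_{\al_j}\om(x)$. So on $\Si_0$ we have
$$\partial_{e_j}\tilde\om=e_j\wedge\om_j,\qquad\quad
\partial_b\tilde\om=\partial_b\om\quad\text{for }b\in\Si.\tag1$$
The derivative of $\tilde\om$ is thus bounded on $\Si_0$, and by equivariance on $V_0$. Since $c(e_j)(e_j\wedge\om_j)=-\om_j$, it also follows from (1) that $D\tilde\om$ agrees on $\Si_0$ with
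$$\eta:=D_\Si\om-\sum_j\om_j.$$
This is a smooth map $\Si\to\La\Si$ with compact support. As $D\tilde\om$ is $K$-equivariant, $\eta$ is $W$-equivariant on $\Si_0$, and by continuity on $\Si$. So $\eta\in\Cal A$ and $D\tilde\om=\tilde\eta$.
\qed\enddemo

\proclaim{3.6. Theorem} Every $\om\in\Om^p(\Si)^W$ with compact support is the pullback of a form $\ph\in\Om^p_{\hor}(V)^K$.
\endproclaim

\demo{Proof}
Let $\Cal F$ be the Fourier transform on $V$, and let $\eta\in\Cal A$ be arbitrary. Both $\tilde\eta$ and its pointwise derivative $\partial_b\tilde\eta$ are integrable, by 3.4 and 3.5. By 3.3(1) we may integrate by parts along almost every line parallel to $b$, and Fubini's theorem gives $\Cal F(\partial_b\tilde\eta)(\xi)=\sqrt{-1}\,\langle\xi,b\rangle\,\Cal F\tilde\eta(\xi)$. Hence
$$\Cal F(D\tilde\eta)(\xi)=\sqrt{-1}\,c(\xi)\,\Cal F\tilde\eta(\xi).$$
By 3.5 each of $\tilde\om,D\tilde\om,D^2\tilde\om,\dots$ is of the form $\tilde\eta$ with $\eta\in\Cal A$. So we may iterate, and for every $r\ge0$ we get
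$$|\xi|^{2r}\,\Cal F\tilde\om(\xi)=\Cal F(D^{2r}\tilde\om)(\xi).$$
The right hand side is bounded, being the transform of an integrable function. Thus $\Cal F\tilde\om$ decays faster than any power of $|\xi|$. By Fourier inversion $\tilde\om$ agrees almost everywhere, and hence on all of $V_0$, with a smooth map $\ph:V\to\La^pV$.

By continuity $\ph$ is $K$-equivariant and equals $\om$ on $\Si$. For $x\in\Si$ the value $\ph(x)\in\La^p\Si$ is annihilated by contraction with $\kk x\subset\Si^\bot$. Since $K\Si=V$, the form $\ph$ is horizontal everywhere.
\qed\enddemo

\head 4. Proof of the main theorem \endhead

We return to the setting of 2.3. The pullback of a $G$-invariant form to $\Si$ is clearly $W$-invariant. Fix $\om\in\Om^p(\Si)^W$. By a {\it local extension\/} of $\om$ we mean an open set $\Si'\subset\Si$ for which $G.\Si'$ is open in $M$, together with a basic form on $G.\Si'$ whose pullback to $\Si'$ is $\om|\Si'$.

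\proclaim{4.1. Lemma} Any two local extensions $(\Si_1,\ph_1)$ and $(\Si_2,\ph_2)$ of $\om$ agree on $G.\Si_1\cap G.\Si_2$.
\endproclaim

\demo{Proof}
A principal orbit in this intersection contains points $y\in\Si_1$ and $g.y\in\Si_2$. By 2.2(2) the element $g$ maps $T_y\Si$ onto $T_{g.y}\Si$, so $g\in N_G(\Si)$ by 2.2(3). Therefore $\ph_2=g^*\ph_2$ restricts on $T_y\Si$ to $(g^*\om)_y=\om_y$, as does $\ph_1$. Both forms are horizontal and $T_yM=T_y\Si\oplus T_y(G.y)$, so they agree at $y$. By invariance they agree along the orbit, and the principal orbits are dense.
\qed\enddemo

\proclaim{4.2. Lemma} For each $x\in\Si$ there is a local extension $(\Si_x,\ph_x)$ of $\om$ with $x\in\Si_x$.
\endproclaim

\demo{Proof}
Put $K=G_x$ and take $B$, $U_x$ and $q$ from 2.2(1). By 2.2(3), $\exp_x$ maps $B\cap T_x\Si$ diffeomorphically onto an open neighborhood $\Si_x$ of $x$ in $\Si$. By 2.2(4) we have $U_x=G.\Si_x$.

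An element of $K$ which preserves $T_x\Si$ lies in $N_G(\Si)$, by 2.2(3). So $(\exp_x|T_x\Si)^*\om$ is invariant under the Weyl group of the section $T_x\Si\subset V_x$. Multiply it by a smooth radial function with compact support which equals $1$ on $B$. Theorem 3.6 then yields $\ph\in\Om^p_{\hor}(V_x)^K$ whose pullback to $B\cap T_x\Si$ is $(\exp_x|B\cap T_x\Si)^*\om$.

The form $\operatorname{pr}_2^*\ph$ on $G\times B$ is invariant and horizontal for the principal $K$-action, so it equals $q^*\ph_x$ for a unique form $\ph_x$ on $U_x$. It is also invariant and horizontal for the left action of $G$ on the first factor, so $\ph_x$ is basic. Restricting to $\{e\}\times B$ we find $(\exp_x|B)^*\ph_x=\ph|B$. Hence $\ph_x$ pulls back to $\om$ on $\Si_x$.
\qed\enddemo

\subhead 4.3. End of the proof \endsubhead
The open sets $G.\Si_x$ cover $M$. By 4.1 the forms $\ph_x$ agree on overlaps, so they define a basic form on $M$, and its pullback to $\Si$ is $\om$. Thus $i^*$ is surjective. Lemma 4.1 with $\Si_1=\Si_2=\Si$ shows that $i^*$ is injective. \qed

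\subhead 4.4. Remark \endsubhead
The polynomial version of the theorem is now a consequence. Let $M=V$ be a polar representation, let the coefficients of $\om$ be homogeneous polynomials of degree $n$, and let $\ph:V\to\La^pV$ be the basic extension. For $t>0$ the basic forms $v\mapsto\ph(tv)$ and $t^n\ph$ have the same pullback to $\Si$, so they are equal. A homogeneous map which is smooth at $0$ is polynomial. For $p=0$ we recover the restriction theorem $\Bbb R[V]^G\cong\Bbb R[\Si]^W$, which was an input in \cite{9}.

\Refs

\ref\no 1\by M. Alexandrino, C. Gorodski\paper Singular Riemannian foliations with sections, transnormal maps and basic forms\jour Ann. Global Anal. Geom.\vol 32\yr 2007\pages 209--223\endref

\ref\no 2\by C. Chevalley\paper Invariants of finite groups generated by reflections\jour Amer. J. Math.\vol 77\yr 1955\pages 778--782\endref

\ref\no 3\by J. Dadok\paper On the $C^\infty$ Chevalley's theorem\jour Adv. Math.\vol 44\yr 1982\pages 121--131\endref

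\ref\no 4\by J. Dadok\paper Polar coordinates induced by actions of compact Lie groups\jour Trans. Amer. Math. Soc.\vol 288\yr 1985\pages 125--137\endref

\ref\no 5\by S. Helgason\book Groups and geometric analysis\publ Academic Press\yr 1984\endref

\ref\no 6\by J. M. Lorenzo-Naveiro, I. Solonenko\paper Sections of polar actions\paperinfo arXiv:2111.05280\endref

\ref\no 7\by A. Lytchak, M. Radeschi\paper Algebraic nature of singular Riemannian foliations in spheres\paperinfo arXiv:1504.04039\endref

\ref\no 8\by R. A. E. Mendes\paper Extending tensors on polar manifolds\paperinfo arXiv:1308.2412\endref

\ref\no 9\by P. W. Michor\paper Basic differential forms for actions of Lie groups\jour Proc. Amer. Math. Soc.\vol 124\yr 1996\pages 1633--1642\finalinfo Numbering as in arXiv:dg-ga/9406006\endref

\ref\no 10\by P. W. Michor\paper Basic differential forms for actions of Lie groups, II\jour Proc. Amer. Math. Soc.\vol 125\yr 1997\pages 2175--2177\endref

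\ref\no 11\by P. W. Michor\book Topics in differential geometry\bookinfo Graduate Studies in Mathematics 93\publ Amer. Math. Soc.\yr 2008\endref

\ref\no 12\by R. S. Palais, C.-L. Terng\paper A general theory of canonical forms\jour Trans. Amer. Math. Soc.\vol 300\yr 1987\pages 771--789\endref

\ref\no 13\by R. S. Palais, C.-L. Terng\book Critical point theory and submanifold geometry\bookinfo Lecture Notes in Mathematics 1353\publ Springer\yr 1988\endref

\ref\no 14\by G. W. Schwarz\paper Smooth functions invariant under the action of a compact Lie group\jour Topology\vol 14\yr 1975\pages 63--68\endref

\ref\no 15\by L. Solomon\paper Invariants of finite reflection groups\jour Nagoya Math. J.\vol 22\yr 1963\pages 57--64\endref

\ref\no 16\by C.-L. Terng\paper Isoparametric submanifolds and their Coxeter groups\jour J. Differential Geom.\vol 21\yr 1985\pages 79--107\endref

\endRefs
\enddocument
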